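# Metallic states in weakly driven Aubry-André insulators of arbitrary depth

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider an insulating Aubry-André (AA) chain perturbed by a weak moving lattice. Simulations have suggested that such a drive creates metallic states at resonance. We prove that it does so in the infinite chain, for every depth of the quasiperiodic potential and arbitrarily small drive amplitudes, provided the AA wave number $\alpha$ is Diophantine and close enough to $1/2$. The drive reconnects the Fermi curves of the undriven bands into open orbits. These carry extended Floquet states and absolutely continuous spectrum, and wave packets which overlap with them spread ballistically for all times. For moderate depths one photon suffices, and the resonance is at half the AA wave number. Deeper insulators are delocalized by chains of multiphoton resonances.

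***Introduction —*** Wave localization by disorder [1] and by quasiperiodic potentials [2] is now routinely studied with cold atoms and light. In the AA chain it sets in at all energies once the potential strength $V_1$ exceeds $2$. For Diophantine wave numbers the eigenstates are then localized for almost every phase [3], and absolutely continuous spectrum is absent for every phase [4].

Morales-Molina, Doerner, Danieli and Flach [5] asked whether a weak moving lattice can undo this localization. At $V_1=2.5$ and drive amplitude $0.25$, they numerically found extended Floquet states and ballistic spreading when the wave number of the drive was about $\alpha/2$. Later studies found delocalization and mobility edges for other protocols [6–9]. They rest on finite-size numerics or truncated Floquet expansions, which cannot separate a metal from an insulator with a very large localization length. We know of no proof that a weak drive makes the AA insulator metallic.

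Here we give such a proof for the model of Ref. [5], and extend the effect to every $V_1>2$. We use the semiclassical description of Harper operators near rational frequencies [10]. The link between open isoenergy curves and absolutely continuous spectrum was established for static adiabatic Schrödinger operators by Fedotov and Klopp [11]. The use of a two-dimensional center bundle with a monotone frame comes from Refs. [12,13]. Our new steps are the construction of open orbits by a weak drive, and a resolvent estimate which isolates them among infinitely many Floquet channels and any number of closed orbits.

***The Model —*** We study

$$
i\dot\psi_n=\psi_{n+1}+\psi_{n-1}+\big[V_1\cos(2\pi\alpha n+\delta)+V_2\cos(2\pi\beta n+\Omega t)\big]\psi_n . \tag{1}
$$

Let $U(t)$ be the propagator on $\ell^2(\mathbb Z)$ and $T=2\pi/\Omega$. The number $\alpha$ is Diophantine if $\operatorname{dist}(l\alpha,\mathbb Z)\ge c|l|^{-C}$ for all integers $l\ne0$. Almost every $\alpha$ is Diophantine.

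We call the model *metallic* if the following hold for every $\delta$.

- **(M1)** For a set of quasienergies of positive measure there are nonzero Floquet solutions which are quasiperiodic in $n$. Their participation number on $N$ sites is asymptotically proportional to $N$.
- **(M2)** $U(T)$ has two nonzero invariant subspaces, with projections $P_\pm$, on which its spectrum is absolutely continuous.
- **(M3)** There is $v>0$ such that every solution in $\ell^2$ obeys

$$
\liminf_{t\to\infty}\sum_{\pm n>vt}|\psi_n(t)|^2\ \ge\ \|P_\pm\psi(0)\|^2 . \tag{2}
$$

**Theorem.** *Suppose that one of the following holds.*

*(A) $2<V_1<2\sqrt2$, $\ \beta=1/4$, and $2+V_1<\Omega<2+2\sqrt2$.*

*(B) $V_1>2$ is arbitrary, and $(\beta,\Omega)$ lies outside a null subset of the wedge $\Omega^2/40<\beta<\Omega^2/30$, $\ 0<\Omega<\Omega_0$. Here $\Omega_0>0$ depends only on $V_1$.*

*Then for every sufficiently small $V_2\neq0$, the point $(\alpha,\beta,\Omega,V_1,V_2)$ with $\alpha=1/2$ has an open neighborhood in which the model is metallic whenever $\alpha$ is Diophantine.*

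Put $\alpha=\frac12+\frac h{4\pi}$, $b=2\pi\beta$ and $g=V_2/2$. The symmetry $(\alpha,\delta)\to(1-\alpha,-\delta)$ lets us assume $h>0$. We insert

$$
\psi_n(t)=e^{-iEt}\sum_m\phi_{n,m}\,e^{im(bn+\Omega t)} \tag{3}
$$

and collect the sites $2j,2j+1$ into a vector $\phi_j\in\mathcal G=\ell^2(\mathbb Z_m;\mathbb C^2)$. Equation (1) becomes $K(\delta)\phi=E\phi$, where

$$
(K(\theta)\phi)_j=[\Lambda+A(\theta+hj)]\phi_j+B\phi_{j+1}+B^*\phi_{j-1}.
$$

Here $(\Lambda u)_m=m\Omega u_m$ and

$$
(A(x)u)_m=\begin{pmatrix}V_1\cos x&e^{ibm}\\ e^{-ibm}&-V_1\cos(x+\frac h2)\end{pmatrix}u_m+g(u_{m+1}+u_{m-1}),\qquad
(Bu)_m=\begin{pmatrix}0&0\\ e^{ibm}&0\end{pmatrix}u_m .
$$

Only one spatial frequency remains, because the phase of the drive has been absorbed in (3).

The symbol $K(x,p)=\Lambda+A(x)+Be^{ip}+B^*e^{-ip}$ has compact resolvent on $\mathcal G$. Since $K-\Lambda$ is bounded, its eigenvalues can be labeled in increasing order, continuously on the torus $(x,p)\in(\mathbb R/2\pi\mathbb Z)^2$ and in $g$. The *Fermi curve* $\Gamma$ is the set where $E$ is an eigenvalue. Our key condition, imposed at $h=0$, is:

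**(O)** On $\Gamma$, $E$ is a simple eigenvalue $\lambda(x,p)$ and $\nabla\lambda\neq0$. Exactly two components of $\Gamma$ are noncontractible, and they are homotopic to the circle $p=0$.

We call these two components *open orbits* and the others *closed orbits*. We first verify (O) in cases (A) and (B). We then show that (O) implies the conclusion of the theorem.

***Driven Lattice: Resonances —*** At $h=g=0$, an $m$-independent gauge change splits $K-E$ into blocks

$$
D_m=m\Omega-E+w\sigma_3+2c_m\sigma_1,\qquad w=V_1\cos x,\quad c_m=\cos(p/2+bm).
$$

The bands are $m\Omega\pm a_m$, with

$$
a_m^2=w^2+2+2\cos(p+2bm).
$$

The Fermi curve is a finite union of curves $\Gamma_m=\{a_m^2=(E-m\Omega)^2\}$. We call $(E,b,\Omega)$ *generic* if three conditions hold.

- **(G1)** No $(E-m\Omega)^2$ equals one of the critical values $0,4,V_1^2,V_1^2+4$ of $a_m^2$.
- **(G2)** The curves $\Gamma_m$ meet only transversally, and only two at a time.
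- **(G3)** At each crossing of $\Gamma_m$ and $\Gamma_{m'}$, $m<m'$, the null vectors $e,e'$ of $D_m,D_{m'}$ satisfy
$$
\Xi=\langle e',\operatorname{adj}D_{m'-1}\cdots\operatorname{adj}D_{m+1}\,e\rangle\ne0 .
$$

Here adj is the adjugate matrix, and $\Xi=\langle e',e\rangle$ if $m'=m+1$.

**Lemma 1.** *Let $(E,b,\Omega)$ be generic, and suppose that at $g=0$:*

*(a) some labeled eigenvalue is below $E$ on one circle $p=$ const and above $E$ on another;*

*(b) some smooth loop $x=x(p)$ meets $\bigcup\Gamma_m$ at exactly two points, transversally and away from crossings.*

*Then (O) holds for all small $g\neq0$.*

*Proof.* Away from the crossings, simplicity and regularity persist by perturbation theory. Near a crossing put $d=m'-m$, and take the Schur complement onto the two resonant eigenvectors. It is a Hermitian $2\times2$ matrix whose diagonal entries $f_1,f_2$ are local coordinates, uniformly in $g$. The shortest path from $m$ to $m'$ gives its off-diagonal entry

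$$
\zeta=\pm g^d\,\Xi\Big/\prod_{m<i<m'}\det D_i+O(g^{d+1})
$$

in $C^1$. So $\zeta\neq0$, and $E$ is simple on the local Fermi curve $f_1f_2=|\zeta|^2$. On that curve $|f_1|+|f_2|\ge2|\zeta|$. Hence

$$
|\nabla(f_1f_2-|\zeta|^2)|\ge c|g|^d-Cg^{2d}>0,
$$

which gives $\nabla\lambda\ne0$.

The drive moves each eigenvalue by at most $2|g|$, so (a) persists. Each of the two annuli between the circles then contains a component of $\Gamma$ which separates its boundaries. Any other noncontractible component would be disjoint from these two, hence homotopic to them, and would meet the loop. But the loop still meets $\Gamma$ only twice. ∎

*The one-photon resonance (A).* Here $b=\pi/2$, so $a_0^2=w^2+2+2\cos p$ and $a_1^2=w^2+2-2\cos p$. Choose $E\in(0,2)$ so close to $2$ that

$$
V_1<\Omega-E<\sqrt{E^2+4}. \tag{4}
$$

Since $a_m<4<\Omega$, only the bands $a_0$ and $\Omega-a_1$ can reach $E$.

At $p=0$ both exceed $E$. At $p=\pi$, either $a_0=|w|<E$, or $a_1\ge\sqrt{E^2+4}>\Omega-E$. Thus the lower of the two bands satisfies (a). The circle $x=\pi/2$ misses $\Gamma_1$ and cuts $\Gamma_0$ twice transversally, which gives (b).

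Condition (G1) for these two bands follows from (4), and the other blocks do not meet $E$. At a crossing,

$$
4\cos p=E^2-(\Omega-E)^2\in(-4,0),\qquad w^2=\tfrac12[E^2+(\Omega-E)^2-4]\in(0,4).
$$

So $\sin p\neq0$ and $\partial_xw^2\ne0$, which gives (G2). Finally, $\langle e',e\rangle=0$ would require the vectors $(w,2c_0)$ and $(w,2c_1)$ to point in the same direction. As $w\neq0$, they would be equal, contrary to $a_0\ne a_1$. This gives (G3), and (O) follows.

Geometrically, the two bands have pockets centered at $x=\pi/2$ and at $x=0$, modulo $\pi$. The choice $\beta=1/4$ aligns them at the same $p$, and the drive joins them into a channel.

*Multiphoton resonances (B).* Many curves now cross, and we need a general statement.

**Lemma 2.** *For each $V_1>2$, almost every $(E,b,\Omega)$ with $\Omega>0$ is generic.*

*Proof.* Condition (G1) excludes a null set. For fixed $b$, Sard's theorem applied to $(x,p)\mapsto(\pm a_m,\pm a_{m'})$ gives transversality for almost every $(E,\Omega)$. Every crossing obeys

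$$
(m'-m)\,[2E\Omega-(m+m')\Omega^2]=2\cos(p+2bm)-2\cos(p+2bm').
$$

At a triple point, two such equations determine $(E\Omega,\Omega^2)$ as a function of $p$. This confines $(E,\Omega)$ to a curve. Crossings with $w=0$ likewise confine $(E,\Omega)$ to curves. The sign of $w$ is immaterial, so assume $w>0$.

Fix the signs in $E-m\Omega=\pm a_m$ and $E-m'\Omega=\pm a_{m'}$. These equations make $E$, $\Omega$ and $\Xi$ analytic functions of $(w,p,b)\in(0,\infty)\times\mathbb R^2$. We claim $\Xi\not\equiv0$.

Take $(p,b)$ in the open set where $c_m,c_{m'}$ have the two prescribed signs, and let $w\to0$. Both $e$ and $e'$ tend to the $+1$ eigenvector of $\sigma_1$. Therefore, up to a sign,

$$
\Xi\to\prod_{m<i<m'}(-2)\Big[c_i+\frac{(m'-i)c_m+(i-m)c_{m'}}{m'-m}\Big].
$$

The product is entire in $(p,b)$ and nonzero at the origin, so it cannot vanish on an open set. The zero set of $\Xi$ is thus null, and so is its image in $(E,b,\Omega)$. ∎

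In the wedge, $k=8\pi\beta/\Omega^2$ lies in $(0.6,0.9)$. Take $|E-\Omega/4|<\Omega/100$. We have $\det D_m=F(m\Omega)$, where

$$
F(X)=(X-E)^2-w^2-2-2\cos(p+k\Omega X/2).
$$

For small $\Omega$, $F$ is strictly convex and has roots $X_1\le E\le X_2$. Expanding the cosine and taking the divided difference of $F$ at the roots gives

$$
\Sigma\equiv\frac{X_1+X_2}{\Omega}=\frac{2E}\Omega-k\sin p+O(\Omega), \tag{5}
$$

uniformly in $x$. The error is also $O(\Omega)$ in $C^1$ wherever $X_2-X_1\ge2$. The potential has dropped out of the leading term, which is why $V_1$ can be arbitrarily large.

The block $D_m$ has two, one or no negative eigenvalues when $m\Omega$ lies below, between or above the roots. Up to a common additive constant, the numbers of eigenvalues of $K$ below $E$ and not above $E$ are therefore

$$
\lceil X_1/\Omega\rceil+\lceil X_2/\Omega\rceil\qquad\text{and}\qquad\lfloor X_1/\Omega\rfloor+\lfloor X_2/\Omega\rfloor+2 .
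$$

At $p=-\pi/2$ we have $\Sigma>1$, so the first number is at least $2$. At $p=\pi/2$ we have $\Sigma<0$, so the second is at most $1$. This proves (a).

For (b), choose $X_*\in(\mathbb Z+\frac12)\Omega$ with $2<X_*-E<V_1$. The equation $X_2=X_*$ gives a value $w^2\in(0,V_1^2)$ for every $p$, and so defines a smooth loop $x(p)\in(0,\pi/2)$. This loop meets the Fermi curve exactly where $X_1/\Omega\in\mathbb Z$, that is, where $\Sigma\in\mathbb Z+\frac12$. By (5) only $\Sigma=\frac12$ occurs, and it occurs twice, transversally.

Lemma 2 and Fubini's theorem supply a generic $E$ for almost every point of the wedge. Thus (O) holds in case (B) as well.

***Metallic States —*** Assume (O) at $E=E_0$, with $g\neq0$ now fixed. Let $\Pi(x,p)$ be the eigenprojection of $\lambda$ near $\Gamma$. The flow $\dot x=\partial_p\lambda$, $\dot p=-\partial_x\lambda$ is periodic on each component.

The labeled eigenvalues are periodic in $p$. So the signs of $\dot x$ sum to zero over the points of $\Gamma$ on a generic circle $x=$ const. We can therefore name the open orbits $\gamma_\pm$ so that $x$ changes by $\pm2\pi$ in one period $T_\pm$. The net change of $p$ is zero.

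We use Weyl quantization $a\mapsto\hat a$ on $L^2(\mathbb R;\mathcal G)$, with $\hat p=-ih\partial_x$, and its standard product and commutator rules for operator-valued symbols [14]. The unbounded term $\Lambda$ is constant and produces no remainders.

The symbol $K$ and its derivatives, multiplied by $(\Lambda-i)^{-1}$, are norm continuous in all parameters, including the $h$ in $A$. All constants below are therefore uniform in a small parameter neighborhood.

Fix a smooth real periodic function $\varsigma$, equal to $-1$ near $\gamma_-$ and to $+1$ near the rest of $\Gamma$. Define

$$
K_{r,s}=K(x+ihr,\hat p+ihs),\qquad Q=K_{r,s}-E+i\mu\operatorname{sgn}(s)\,\hat\varsigma .
$$

**Lemma 3.** *There is $\varepsilon>0$ with the following property. For each small $\tau>0$ and all sufficiently small $h$, there is $E_1$ near $E_0$ such that $Q$ is invertible, with $\|Q^{-1}\|\le C/(\tau h)$, whenever*

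$$
|E-E_1|\le\varepsilon h,\qquad s=\pm\tau,\qquad |r|\le10\tau,\qquad 0\le\mu\le1 .
$$

*Proof.* We use a positive commutator of Mourre type on the open orbits, and an energy average of Wegner type on the closed ones.

*Cutoffs.* Choose smooth periodic functions with $\dot G_1=\pm2\pi/T_\pm-\dot x$ and $\dot G_2=\dot p$ on $\gamma_\pm$. This is possible because the right sides have zero mean. Put

$$
G=sG_1+rG_2,\qquad Z=(r-\partial_pG)\,\partial_xK+(s+\partial_xG)\,\partial_pK .
$$

On $\gamma_\pm$ we have $\Pi Z\Pi=(s\dot x-r\dot p+\dot G)\Pi=\pm(2\pi s/T_\pm)\Pi$. Fix disjoint thin tubes around the components of $\Gamma$, with $\varsigma$ constant on each, such that

$$
\pm\Pi Z\Pi/s\ge c\,\Pi\quad\text{on the tube of }\gamma_\pm. \tag{6}
$$

Let $\chi_\pm$ be cutoffs supported in these two tubes and equal to one near $\gamma_\pm$.

The closed orbits lift to compact curves in the plane. Let $\chi^0$ be a similar cutoff for one lift of each, and let $\chi^\nu$ be its translates by $\nu\in2\pi\mathbb Z^2$. We treat $\chi_c=(\chi^\nu)_\nu$ as one $\ell^2$-valued symbol. Restrict $E$ to a fixed small interval $I$ around $E_0$, and the parameters to a small neighborhood, so that the Fermi curve stays well inside the region where the cutoffs equal one.

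Let $\|u\|=1$, $f=Qu$, and $u_i=\hat\chi_iu$ for $i=+,-,c$. The principal symbol $q=K-E+i\mu\operatorname{sgn}(s)\varsigma$ is invertible off the Fermi curve, and on the range of $1-\Pi$ inside the tubes. Hence

$$
\|\hat au\|\le C(\|f\|+h) \tag{7}
$$

if $a$ vanishes near the Fermi curve or $a=\chi_i(1-\Pi)$. The leading symbol of $[Q,\hat\chi_i]$ is $h$ times a symbol of the first kind. Let $Q_i$ denote $Q$ with $\varsigma$ replaced by its value on the $i$th tube. Then

$$
\|Q_iu_i\|\le C(\|f\|+h^2),\qquad \sum_i\|u_i\|^2=1+O(\|f\|+h). \tag{8}
$$

*Open orbits.* Since $K_{r,s}=\hat K+ih(r\,\widehat{\partial_xK}+s\,\widehat{\partial_pK})+O(h^2)$, the commutator rule gives

$$
\operatorname{Im}\langle(1+2\hat G)u_\pm,Q_\pm u_\pm\rangle
=\pm\mu\operatorname{sgn}(s)\langle u_\pm,(1+2\hat G)u_\pm\rangle+h\langle u_\pm,\hat Zu_\pm\rangle+O(\tau^2h)\|u_\pm\|^2+O(h^2).
$$

For small $\tau$, $1+2\hat G$ is positive. By (7) we may insert $\Pi$ on both sides of $Z$. Then (6) and Gårding's inequality give

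$$
\pm\langle u_\pm,\hat Zu_\pm\rangle/s\ge c\|u_\pm\|^2-C(\|f\|+h).
$$

The two leading terms thus have the same sign, and (8) yields

$$
\|u_\pm\|^2\le C(\|f\|+h^2)/(\tau h). \tag{9}
$$

*Closed orbits.* Let $Y$ quantize $\tilde\chi\Pi$, where $\tilde\chi$ is a slightly larger compactly supported cutoff, equal to one on $\operatorname{supp}\chi^0$. Its Hilbert-Schmidt norm obeys $\|Y\|_{\rm HS}^2\le C/h$. By the spectral theorem,

$$
\int\big\|\varepsilon h(\hat K-E-i\varepsilon h)^{-1}Y\big\|_{\rm HS}^2\,dE=\pi\varepsilon h\|Y\|^2_{\rm HS}\le C\varepsilon .
$$

For small $\varepsilon$, the integrand is below $1/100$ at some $E_1$ in the middle half of $I$. Thus every vector $y$ in the domain satisfies

$$
\|Yy\|\le(10\varepsilon h)^{-1}\|(\hat K-E_1+i\varepsilon h)y\| .
$$

Phase-space translations by $2\pi\mathbb Z^2$ commute with $\hat K$, so this also holds for each translate $Y^\nu$. Apply it to $y=\hat\chi^\nu u$ and sum the squares. By (7), the left side becomes $\|u_c\|+O(\|f\|+h)$.

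Since $\hat K$ is self-adjoint, dropping the term $\pm i\mu$ cannot increase a norm. So if $C\tau\le\varepsilon$, then (8) gives

$$
\|(\hat K-E_1+i\varepsilon h)u_c\|\le C(\|f\|+h^2)+3\varepsilon h\|u_c\| .
$$

It follows that $\|u_c\|\le C(\|f\|+h^2)/(\varepsilon h)$.

For $h\ll\tau$, this bound, (8) and (9) force $\|f\|\ge c\tau h$. The adjoint $Q^*$ has the same form with $(r,s)\to(-r,-s)$, so $Q$ is invertible. ∎

The operator $Q$ is a direct integral of operators on the lattices $x\in\theta+h\mathbb Z$. These depend continuously on $\theta$, so Lemma 3 holds on every lattice.

Fix $\tau$ and $h$, and put $\eta=\tau h$ and $I_1=(E_1-\varepsilon h,E_1+\varepsilon h)$. For $E\in I_1$ and $|\operatorname{Im}\theta|<10\eta$, the operator $K(\theta)-E$ has inverses $R_\pm$ on

$$
\mathcal H_\pm=\{\phi:\ e^{\pm\eta j}\phi\in\ell^2\}.
$$

It is therefore surjective on $\mathcal H=\mathcal H_++\mathcal H_-=\{\phi:\ e^{-\eta|j|}\phi\in\ell^2\}$. Let $\mathcal C(\theta,E)$ be its kernel there. All of this extends to nearby complex energies.

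Let $\Theta$ project onto $j\ge0$, and let $(S\phi)_j=\phi_{j+1}$. For real $\theta$ define the current $J(\phi,\phi')=\langle\phi,i[K,\Theta]\phi'\rangle$. It involves only the cells $-1$ and $0$. For solutions at energies $z,z'$,

$$
J(S\phi,S\phi')-J(\phi,\phi')=i(z'-\bar z)\langle\phi_0,\phi'_0\rangle . \tag{10}
$$

**Lemma 4.** *The space $\mathcal C$ has dimension two. For real $\theta$ and $E$, the form $J$ has signature $(1,1)$ on it. For some $E\in I_1$ it contains a nonzero polynomially bounded solution.*

*Proof.* For an invertible lattice operator of the form $Q$, let $\operatorname{ind}Q$ be the Fredholm index of its restriction to $j\ge0$. The coupling between the half lines is relatively compact, since $\Lambda$ has compact resolvent on $\mathcal G$. So the index is defined and constant along invertible paths, and the left half line has index $-\operatorname{ind}Q$.

By Lemma 3 we may raise $\mu$ to $1$. The symbol $q$ is then invertible everywhere. Whenever $|x_{j+1}-x_j|\le h$, the operator with symbol $q(x_j,p)$ in row $j$ is invertible, because $q^{-1}$ inverts it up to $O(h)$.

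Choose $x_j=\theta+h\max(j,0)$, with $\theta$ real and generic. The right half has index $\operatorname{ind}Q$, and the left half is a Toeplitz operator. Hence $\operatorname{ind}Q$ is the winding number of $p\mapsto q(\theta,p)$. After decoupling large $|m|$ by a homotopy, this is the usual index formula for matrix symbols.

The winding number counts eigenvalues of $q$ crossing the positive imaginary axis. It equals $-\sum\operatorname{sgn}\partial_p\lambda$, summed over the Fermi points with $x=\theta$ and $s\varsigma>0$. Closed orbits contribute zero, so

$$
\operatorname{ind}(K_{r,s}-E)=-\operatorname{sgn}s. \tag{11}
$$

On $\mathcal H$, the operator $K-E$ is equivalent to $K_{0,-\tau}-E$ on the right and to $K_{0,\tau}-E$ on the left. Its index is therefore $2$, and surjectivity gives $\dim\mathcal C=2$.

Every $\phi\in\mathcal C$ satisfies $\phi=(R_--R_+)[K,\Theta]\phi$, as one sees by splitting it at $j=0$. Also $R_\pm^*=R_\mp$ for real $\theta,E$. For finitely supported $f$, the vector $\phi'=(R_--R_+)f$ lies in $\mathcal C$, and

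$$
\langle f,\phi\rangle=iJ(\phi',\phi).
$$

Thus $J$ is nondegenerate on $\mathcal C$.

For nonreal $z$ near $E$ we have $\operatorname{ind}(K-z)=0$, by self-adjointness. Keep the weight of $\mathcal H$ on the left half line only. By (11) the total index is then $1$, so some nonzero $\phi\in\mathcal C(\theta,z)$ is square summable on the right. By (10),

$$
J(\phi,\phi)=2\operatorname{Im}z\sum_{j\ge0}\|\phi_j\|^2 .
$$

Normalize $\phi$ and let $z\to E\pm i0$. This shows that $J$ is neither positive nor negative definite.

Finally, suppose $K(\theta)$ had no spectrum in $I_1$. Since $\|K_{0,s}-K\|\le C\tau h<\varepsilon h$, the operator $K_{0,s}-E_1$ would be invertible for $0\le s\le\tau$. Its index would be zero, contrary to (11).

So $I_1$ meets the spectrum. The operator $(1+|j|)^{-1}(K-i)^{-1}$ is Hilbert-Schmidt. The eigenfunction expansion theorem [15] therefore gives a polynomially bounded solution at spectrally almost every energy. ∎

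The spaces $\mathcal C$ are kernels of a holomorphic family of surjective Fredholm operators, so they form a holomorphic bundle. The shift $S$ maps $\mathcal C(\theta,E)$ onto $\mathcal C(\theta+h,E)$.

We now use three known results on analytic $SL(2,\mathbb R)$ cocycles over the irrational rotation $\theta\to\theta+h$ of $\mathbb R/2\pi\mathbb Z$. Let $L(y)$ be the Lyapunov exponent at $\operatorname{Im}\theta=y$, and let $\rho$ be the rotation number.

- **(T1)** $L(y)$ is even, convex and piecewise affine with integer slopes. If it is constant near $0$, the cocycle is either uniformly hyperbolic or *subcritical*, meaning that $L=0$ near $0$ [16].
- **(T2)** Subcritical cocycles are almost reducible [17]. Hence, by Eliasson's theorem [18], they are analytically conjugate to a constant rotation if $h/2\pi$ is Diophantine and $\operatorname{dist}(2\rho-lh/2\pi,\mathbb Z)\ge c(1+|l|)^{-C}$ for all integers $l$. Almost every $\rho$ satisfies this condition for some $c,C$. The rotation number of a uniformly hyperbolic cocycle never does.
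- **(T3)** Suppose that the image of every direction turns strictly monotonically with a parameter. If $\rho$ is constant on an open parameter interval, the cocycle is uniformly hyperbolic throughout that interval [19].

**Lemma 5.** *Let $\alpha$ be Diophantine. For a set of $E\in I_1$ of positive measure, and for each sign, there are a real $\kappa$ and an analytic periodic $u$ such that $\phi_j=e^{i\kappa j}u(\theta+hj)$ lies in $\mathcal C(\theta,E)$ for all real $\theta$, with $J(\phi,\phi)=\pm1$.*

*Proof.* At one energy, split $\mathcal C$ into the positive and negative eigenlines of $J$. Complex line bundles on a circle are trivial. We thus obtain an analytic periodic frame $\Phi:\mathbb C^2\to\mathcal C$ with $J(\Phi,\Phi)=\sigma_3$.

Extend it to $I_1$ by parallel transport, $J(\Phi,\partial_E\Phi)=0$, as in Ref. [13]. This preserves the normalization. Then

$$
S\Phi(\theta)=\Phi(\theta+h)M_E(\theta),
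$$

and $M_E\in U(1,1)$ by (10). Differentiating (10) in $z'$ gives

$$
M_E^{-1}\partial_EM_E=i\sigma_3\Phi_0^*\Phi_0 .
$$

The matrix $\Phi_0^*\Phi_0$ is positive definite, because a solution vanishing on two consecutive sites is zero. Consequently $M_E$ turns every null line $(e^{i\varphi},1)$ strictly monotonically with $E$.

For fixed $E$, the bundle is holomorphically trivial on the annulus $|\operatorname{Im}\theta|<10\eta$. Since $\|S^{\pm1}\|_{\mathcal H}\le e^\eta$, both Lyapunov exponents lie in $[-\eta,\eta]$ throughout the annulus. Their sum is affine in $y$, and its slope is minus the winding number of $\det M_E$. This integer must therefore vanish. So

$$
M_E=e^{i\omega}\tilde M_E,\qquad \tilde M_E\in SU(1,1)\simeq SL(2,\mathbb R),
$$

with $\omega(\theta,E)$ real, analytic and periodic.

The top exponent is convex on the whole annulus and lies in $[0,\eta]$. It cannot have slope at least $1$ at $y=0^+$. By (T1), $\tilde M_E$ is uniformly hyperbolic or subcritical. In either case it is homotopic to a constant, so $\rho(E)$ is defined and continuous.

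A uniformly hyperbolic cocycle has no polynomially bounded solution. By Lemma 4 and (T3), $\rho$ is not constant on $I_1$. The frequency $h/2\pi=2\alpha-1$ is Diophantine. By (T2), $\tilde M_E$ is conjugate to a constant rotation on a Borel set $\mathcal E$ such that $\rho(\mathcal E)$ has positive measure.

At $E\in\mathcal E$, the same conjugacy brings $\tilde M_{E'}$ within $C_E|E'-E|$ of that rotation. Hence $|\rho(E')-\rho(E)|\le C'_E|E'-E|$. A function with this property maps null subsets of $\mathcal E$ to null sets, so $\mathcal E$ has positive measure. This argument is from Ref. [20].

For $E\in\mathcal E$, the Diophantine condition lets us remove the nonconstant part of $\omega$ by an analytic phase. The cocycle is now constant and diagonal. The two frame vectors satisfy $S\phi(\theta)=e^{i\kappa}\phi(\theta+h)$ and carry currents $\pm1$. Set $u(\theta)=\phi_0(\theta)$. ∎

Through (3), these Bloch waves give Floquet solutions $\psi^E_n(t)$ for every $\delta$. Their moduli are nonzero almost periodic sequences. So $|\psi^E|^2$ and $|\psi^E|^4$ have positive means, and $(\sum|\psi^E_n|^2)^2/\sum|\psi_n^E|^4$ grows linearly with the number of sites. This proves (M1).

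***Wave Packet Spreading —*** We treat the positive current, since the negative one is identical. On $L^2(d\theta/2\pi;\mathcal G)$, Lemma 5 says

$$
\mathcal P(\kappa)u=Eu,\qquad\langle u,\mathcal P'(\kappa)u\rangle=1, \tag{12}
$$

where

$$
(\mathcal P(\kappa)u)(\theta)=[\Lambda+A(\theta)]u(\theta)+e^{i\kappa}Bu(\theta+h)+e^{-i\kappa}B^*u(\theta-h).
$$

Consider the solutions $(E,\kappa,u)$ of (12) with $E\in\overline{I_1}$, $\kappa\in[0,2\pi]$ and $\|u(\theta)\|\le N$ on $|\operatorname{Im}\theta|<1/N$. For large $|m|$, the equation bounds $\sup|u_m|$ on this strip by $C|m|^{-1}\max_\pm\sup|u_{m\pm1}|$. The Fourier coefficients therefore obey

$$
|\hat u_{l,m}|\le C_Ne^{-|l|/N-|m|}. \tag{13}
$$

This set of solutions is compact, and for some $N$ its energies have positive measure. Measurable selection and Lusin's theorem give a compact set $\mathcal F$ of positive measure on which $\kappa$ and $u$ are continuous functions of $E$.

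For two energies in $\mathcal F$, self-adjointness gives

$$
(E'-E)\langle u',u\rangle=\langle u',[\mathcal P(\kappa')-\mathcal P(\kappa)]u\rangle .
$$

So $(\kappa'-\kappa)/(E'-E)\to\|u\|^2$ uniformly as $E'\to E$. By Whitney's extension theorem, $\kappa$ is the restriction of a $C^1$ function with this derivative. After shrinking $\mathcal F$, it has a $C^1$ inverse $E(\kappa)$ on a short interval, with $dE/d\kappa>v$ for some $v>0$.

For $f\in L^2(\mathcal F)$ define

$$
\psi_n(t)=\int_{\mathcal F}f(E)\,\psi^E_n(t)\,dE .
$$

On each sublattice, this is a sum over $l,m$ of unimodular factors times

$$
\int_{\mathcal F}f(E)\,\hat u_{l,m}(E)\,e^{i(\kappa(E)j-Et)}\,dE. \tag{14}
$$

By Parseval's identity and (13), the sum converges absolutely in $\ell^2$, uniformly in $t$. Thus $Wf=\psi(0)$ defines a bounded operator, and $U(t)Wf=\psi(t)$. In particular $U(T)W=We^{-iET}$, so

$$
\langle Wf,U(T)^kWf\rangle=\int_{\mathcal F}\overline{W^*Wf}\;f\,e^{-ikET}\,dE .
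$$

The spectral measure of $Wf$ is therefore absolutely continuous. Let $P_+$ project onto the closure of the range of $W$.

A bounded solution of (1) which vanishes at $t=0$ vanishes for all times. So $\psi^E_n(0)\neq0$ for some $n$. Take $E$ to be a density point of $\mathcal F$. Continuity in $E$ then shows that the site $n$ has nonzero overlap with the range of $W$. This proves (M2).

For the dynamics we use the standard velocity argument for Bloch bands [21]. Extend $E(\kappa)$ to a periodic $C^1$ function. In the $\kappa$ representation $j=i\partial_\kappa$, and

$$
e^{iE(\kappa)t}\,(j/t)\,e^{-iE(\kappa)t}=E'(\kappa)+i\partial_\kappa/t\ \longrightarrow\ E'(\kappa)
$$

in the strong resolvent sense. The norm of each term (14) in the region $j\le vt$ therefore tends to zero. By absolute convergence and density,

$$
\|1_{n\le vt}\,U(t)P_+\xi\|\to0\qquad\text{for every }\xi\in\ell^2 .
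$$

Consequently

$$
\|1_{n>vt}U(t)\xi\|\,\|P_+\xi\|\ \ge\ |\langle U(t)\xi,\,1_{n>vt}U(t)P_+\xi\rangle|\ \longrightarrow\ \|P_+\xi\|^2 .
$$

This is (2). The negative current gives $P_-$ in the same way, and the theorem is proved. ∎

For a normalized packet, let $m_2=\frac12\sum_{n,n'}(n-n')^2|\psi_n|^2|\psi_{n'}|^2$ be the second moment about the mean. Equation (2) implies

$$
\liminf_{t\to\infty}\ m_2(t)/t^2\ \ge\ 4v^2\,\|P_+\psi(0)\|^2\,\|P_-\psi(0)\|^2 .
$$

No average over time or over $\delta$ is needed.

If $1,\alpha,\beta$ are rationally independent, the right side is positive for all single-site excitations outside a set of sites of density zero. Indeed, by (13), $|\psi^E_n(0)|^2$ on each sublattice samples a real analytic function of $(\delta+hj,bn)$. This function is not identically zero, since the current is nonzero. Its zero set is closed and null, so equidistribution gives the claim.

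***Concluding Remarks —*** An arbitrarily weak moving lattice can turn an arbitrarily deep AA insulator into a ballistic metal. The mechanism is the reconnection of Fermi curves into open orbits. Case (A) includes the depth $V_1=2.5$ of Ref. [5] and, for $\alpha$ near $1/2$, the relation $\beta=\alpha/2$ observed there. Exact commensurability of $\alpha$ and $\beta$ is not required: in the infinite chain the metal survives small detunings of every parameter, as long as $\alpha$ remains Diophantine.

The allowed distance of $\alpha$ from $1/2$ depends on the other parameters, including $V_2$, and we have not estimated it. In particular, the theorem does not cover the value $\alpha=\sqrt3-1$ simulated in Ref. [5]. Nor does it determine the spectral type outside the two metallic subspaces.
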